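\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ap}{{\rm ap}}
\newcommand{\Ul}{U_{\rm lead}}
\newcommand{\se}{\mathsf e}
\newcommand{\ssf}{\mathsf f}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Bohm--Chodura criterion and the stability\\ of magnetized plasma sheaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an isothermal ion fluid between two absorbing walls, in a strong magnetic field oblique to the walls. We justify the three-dimensional limit towards the field-aligned Euler flow under the Bohm--Chodura criterion, which requires a supersonic parallel velocity but allows a subsonic normal velocity. For the Euler--Poisson system the result holds for small potential drops and, for cold ions, at every angle of incidence. For the quasineutral model we treat Chodura's presheath at full amplitude, with its sonic singularity, when the normal Mach number exceeds $1/\sqrt2$. This includes all angles of at least $45^\circ$.
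\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the layer that forms where a magnetized plasma meets a wall. Without a magnetic field, Bohm's criterion says that ions must enter this layer with supersonic \emph{normal} velocity. Chodura \cite{Ch} found that in an oblique field it is enough for the velocity \emph{along the field} to be supersonic. A layer of the size of the Larmor radius, the \emph{magnetic presheath}, then turns the flow towards the wall; see also \cite{Ri,St}. This \emph{Bohm--Chodura criterion} underlies the boundary conditions used in fluid models of the tokamak edge \cite{LRHJ}. It is derived from steady planar equations. Our aim is to show that it governs time-dependent three-dimensional flows.

The plasma fills $\Omega=\T^2\times(0,1)$, with boundary $\Gamma$ and outward normal $\nu$. The magnetic field $B\in C^\infty(\overline\Omega;\R^3)$ is given and does not vanish, and $b=B/|B|$. The ions have density $n=e^r$, velocity $u$ and temperature $K\ge0$, and the electrons follow the Boltzmann law. The first model is the magnetized Euler--Poisson system
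\begin{equation}\label{EP}
\left\{\begin{aligned}
&\pa_tr+u\cdot\na r+\dv u=0,\\
&\pa_tu+u\cdot\na u+K\na r+\na\phi=\eps^{-1}u\times B,\\
&-\eps^2\Delta\phi+e^\phi=e^r,\qquad \phi|_\Gamma=\phi_w .
\end{aligned}\right.
\end{equation}
Here $\eps$ is the Debye length and $\eps/|B|$ is the Larmor radius, so their ratio is arbitrary but fixed. The sound speed is $c=\sqrt{1+K}$. The second model is Chodura's. The Debye length is set to zero, the sound speed is normalized to $c=1$, and the Debye sheath is replaced by Bohm's boundary condition:
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\pa_tr+u\cdot\na r+\dv u=0,\\
&\pa_tu+u\cdot\na u+\na r=\eps^{-1}u\times B,\qquad u\cdot\nu|_\Gamma=1 .
\end{aligned}\right.
\end{equation}
In both cases the formal limit as $\eps\to0$ is a flow $u=wb$ along the field lines:
\begin{equation}\label{PE}
\pa_tn+\dv(nwb)=0,\qquad \pa_tw+w\,b\cdot\na w+c^2\,b\cdot\na\ln n=0 .
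\end{equation}

The unmagnetized problem has been much studied. Stability of small sheaths under Bohm's criterion is proved in \cite{Su,NOS}, and in \cite{ST} for curved walls. For kinetic models see \cite{STZ,BG}. The quasineutral limit with boundary layers is justified in \cite{GHR1,GHR2,JKS}. The closest result to ours is \cite{GHR2}, which treats $B=0$, $K>0$, $u\cdot\nu>c$ and small layers. Strong field limits have been studied in the absence of sheaths, for instance in \cite{DDSV,HK,BFT}, and steady kinetic presheaths have been computed in \cite{GPM}. We know of no earlier proof of stability for a sheath or presheath in an oblique field, or of the limit \eqref{PE} in its presence.

\subsection{Main results}

We fix a smooth solution $(n^0,w^0)$ of \eqref{PE} on $[0,T]\times\overline\Omega$ with $n^0>0$, and set $u^0=w^0b$ and $r^0=\phi^0=\ln n^0$. We write $U=(r,u,\phi)$ for \eqref{EP} and $U=(r,u)$ for \eqref{EL}. Let $d$ be a smooth function equal to the distance to $\Gamma$ where this distance is at most $1/4$, and larger than $1/4$ elsewhere. Near $\Gamma$ we extend $\nu$ by $-\na d$ and call $y$ the nearest point of $\Gamma$. The leading approximation is
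\[
\Ul=U^0(t,x)+\chi_\Gamma(d)\,\tilde U^0(t,y,-d/\eps).
\]
The cutoff $\chi_\Gamma$ equals $1$ on $[0,1/8]$ and $0$ on $[1/4,\infty)$. The function $U^0|_\Gamma+\tilde U^0$ is the steady planar layer of Section \ref{sec2}, and $\tilde U^0$ decays exponentially.

\begin{theorem}\label{th1}
Assume that
\begin{equation}\label{H1}
|w^0|>c,\qquad u^0\cdot\nu>\sqrt K\qquad\text{on }[0,T]\times\Gamma .
\end{equation}
There is $\delta_0>0$ with the following property. If $\phi_w$ is smooth and
\[
\delta:=\sup_{[0,T]\times\Gamma}|\phi_w-\ln n^0|\le\delta_0,
\]
then for all small $\eps$ the system \eqref{EP} has a smooth solution $U^\eps$ on $[0,T]$ with
\[
\sup_{[0,T]}\|U^\eps-\Ul\|_{L^\infty}\le C\eps,\qquad \sup_{[0,T]}\|U^\eps-U^0\|_{L^2}\le C\sqrt\eps .
\]
\end{theorem}

The second condition in \eqref{H1} says that the ions need no boundary condition. For cold ions it only asks that the flow be directed towards the wall, so every nonzero angle of incidence is allowed. Theorem \ref{th4} below shows that the conclusion is stable under perturbation of the initial data.

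The layer of \eqref{EL} is not small, and its gradient blows up like $d^{-1/2}$ at the wall. Put $\varrho=\min(1,\sqrt{d/\eps})$. Let $\mathcal S_M$ be the set of solutions of \eqref{EL} that are continuous on $[0,T]\times\overline\Omega$, are $C^1$ for $x\in\Omega$, and satisfy
\[
|U-\Ul|+\eps\varrho\,|\na(U-\Ul)|\le M\eps .
\]

\begin{theorem}\label{th2}
Let $c=1$ and assume that
\begin{equation}\label{H2}
|w^0|>1,\qquad 1/\sqrt2<u^0\cdot\nu<1\qquad\text{on }[0,T]\times\Gamma .
\end{equation}
For $M$ large and $\eps\le\eps_0(M)$, the set $\mathcal S_M$ is not empty. Any $U,U'\in\mathcal S_M$ satisfy
\[
\sup_{[0,T]}\|U-U^0\|_{L^2}\le C_M\sqrt\eps,\qquad
\sup_{[0,T]}\|U-U'\|_{L^2}\le C_M\|(U-U')(0)\|_{L^2},
\]
with $C_M$ independent of $\eps$.
\end{theorem}

The inequality $u^0\cdot\nu<1$ is the case in which a presheath is needed. The lower bound in \eqref{H2} follows from $|w^0|>1$ whenever the field makes an angle of at least $45^\circ$ with the wall.

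We first build approximate solutions and then prove their stability. The method of \cite{NOS,GHR2} uses weights of Goodman type \cite{Go}, which turn convection towards the wall into damping inside the layer. It needs $u\cdot\nu>c$. In our setting sound waves can travel upstream, and two new arguments are required.
\begin{enumerate}
\item For \eqref{EP}, the weight still controls high frequencies, since these propagate at speed $\sqrt K$ relative to the fluid. At bounded frequencies we use the fact that the wall absorbs energy, so that all Cauchy data on $\Gamma$ are controlled. An estimate of Carleman type in the normal variable carries this control into the layer.
\item For \eqref{EL}, the presheath accelerates the flow, which is stabilizing, and shears it, which is not. We prove an exact inequality between the two effects (Lemma \ref{lemP}). With the weight $n^2$ it makes the energy production a sum of squares of the good sign.
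\end{enumerate}

\subsection{About the case $|w^0|<c$}

The first inequality in \eqref{H1} cannot be reversed, and below the threshold the limit keeps the Dirichlet condition.

\begin{proposition}\label{prop1}
Suppose that $|w^0|<c$ and $u^0\cdot\nu>\sqrt K$ on one of the walls.

{\rm i)} On that wall, \eqref{EP} has no nonconstant steady planar layer with limit $U^0$, of any amplitude.

{\rm ii)} If $n^0=e^{\phi_w}$ on that wall, Theorem \ref{th1} holds with $\tilde U^0=0$ there. The other wall may be of this type or satisfy \eqref{H1}.
\end{proposition}

\subsection{Overview and classification}

The results are summarized as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Model&Limit flow at the wall&Condition for \eqref{PE}&Layer&Result\\\hline
\eqref{EP}&$|w^0|<c$, \ $u^0\cdot\nu>\sqrt K$&$n=e^{\phi_w}$&none&Proposition \ref{prop1}\\\hline
\eqref{EP}&$|w^0|>c$, \ $u^0\cdot\nu>\sqrt K$&none&small sheath&Theorem \ref{th1}\\\hline
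\eqref{EL}&$|w^0|>1$, \ $1/\sqrt2<u^0\cdot\nu<1$&none&full presheath&Theorem \ref{th2}\\\hline
\end{tabular}
\end{center}
We do not treat the marginal case $|w^0|=c$, large potential drops in \eqref{EP}, or the full presheath with $u^0\cdot\nu\le1/\sqrt2$. The number $\delta_0$ depends on the angle and on $|B|$.

Constants $c_0,C_0$ depend only on $B$, $K$ and $(n^0,w^0)$. Constants $C$ may also depend on $\phi_w$ and on auxiliary fixed parameters. None depends on $\eps$, which is always taken small last. We write $\|\cdot\|$ for the $L^2$ norm in $x$, and $v_\nu$, $v_\tau$ for the normal component and the tangential part of a vector $v$.

\section{Construction of the boundary layers}\label{sec2}

Fix $N\ge5$. We look for an approximate solution
\begin{equation}\label{ans}
U_\ap=\sum_{k=0}^N\eps^k\Big(U^k(t,x)+\chi_\Gamma(d)\,\tilde U^k(p,z)\Big),\qquad p=(t,y),\quad z=-d/\eps\le0 .
\end{equation}
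Note that $\pa_\nu z=1/\eps$. For \eqref{EP} we use the notation
\[
|f|_k^2=\sum_{|\alpha|\le k}|(\eps\pa_x)^\alpha f|^2,\qquad \|f\|_k=\big\||f|_k\big\|,\qquad \om=\eps^{-1}e^{-\sigma d/\eps}.
\]
For \eqref{EL} we use the commuting conormal fields
\[
Z=\eps\,(\pa_t,\pa_1,\pa_2,\chi_0(d)\pa_3),\qquad [f]_k=\sum_{|\alpha|\le k}|Z^\alpha f| .
\]
Here $\chi_0=0$ for $d\le d_0/2$, $\chi_0=1$ for $d\ge d_0$, and $d_0\le1/8$ is a small constant. We call $\{d\le d_0\}$ the collar.

\begin{theorem}\label{th3}
{\rm i)} Assume \eqref{H1}. There are $\delta_0,\sigma_0>0$, independent of $N$, such that the following holds for $\delta\le\delta_0$ and $0<\sigma\le\sigma_0$. There is $U_\ap$ of the form \eqref{ans}, up to a term $O(\eps^{N+1})$ in $r_\ap$, which satisfies the last line of \eqref{EP} exactly and the first two lines up to a residual $R=(R_1,R_2)$, with
\begin{equation}\label{bX}
|R|_4\le C\eps^N,\qquad |U_\ap-U^0|_5\le\eps(C_0\delta\om+C),\qquad|\pa_tU_\ap|\le C .
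\end{equation}

{\rm ii)} Assume \eqref{H2}. There is $U_\ap$ of the form \eqref{ans}, with $u_\ap\cdot\nu=1$ on $\Gamma$, which solves \eqref{EL} up to a residual $R$ with $[R]_8\le C\eps^N$. The $\tilde U^k$ decay exponentially with all their derivatives, and are smooth functions of $(p,\sqrt{-z})$ up to $z=0$.
\end{theorem}

\subsection{The interior cascade}

At order $\eps^{-1}$ we get $u^0\times B=0$. For $k\ge1$, the momentum equation at order $\eps^{k-1}$ prescribes $u^k\times B$ in terms of $U^0,\dots,U^{k-1}$. It is solvable when its component along $b$ holds, and then it gives the part of $u^k$ orthogonal to $b$. For \eqref{EP}, the Poisson equation gives $\phi^k-r^k$ in terms of the previous profiles. The mass equation and the $b$ component of the momentum equation at order $\eps^k$ then form a linear system for $(r^k,u^k\cdot b)$, with smooth source and principal part
\begin{equation}\label{lin}
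\pa_t+\begin{pmatrix}w^0&1\\c^2&w^0\end{pmatrix}b\cdot\na .
\end{equation}
This system is symmetrized by ${\rm diag}(c^2,1)$. Its normal speeds $(w^0\pm c)\,b\cdot\nu$ are both positive under \eqref{H1} or \eqref{H2}, so it needs no boundary condition. We obtain a smooth solution by extending the coefficients and the source beyond $\Gamma$ and solving with zero initial data.

\subsection{The sheath}

Freeze $p$, and write $a=u\cdot\nu$, $a_\infty=u^0\cdot\nu$, $s=|b\cdot\nu|$ and $w=|w^0|$, so that $a_\infty=ws$. The steady planar layers of \eqref{EP} are the solutions of
\begin{equation}\label{ode}
ar'+a'=0,\qquad au'+(Kr'+\phi')\nu=u\times B,\qquad \phi''=e^\phi-e^r
\end{equation}
such that $Y=(r,u,\phi,\phi')$ tends to $(U^0,0)$ as $z\to-\infty$. Where $a>\sqrt K$, this is a smooth differential equation for $Y\in\R^6$.

\begin{proof}[Proof of Proposition \ref{prop1}, i)]
Let $(q,v,\vp)=U-U^0$. The first equation gives $e^qa=a_\infty$. Multiplying the second by $u$, and then by $e^qu^0$, we get
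\[
u^0\cdot v+\tfrac12|v|^2+Kq+\vp=0,\qquad u^0\cdot v+K(e^q-1)+e^\vp-1-\frac{\vp'^2}{2n^0}=0 .
\]
Their difference gives $\frac12|v|^2\le K(e^q-1-q)+e^\vp-1-\vp$. Consider the scalar product $\langle f,g\rangle_*=f\cdot g-Kf_\nu g_\nu/a_\infty^2$. As $z\to-\infty$ we have $q=-v_\nu/a_\infty+O(|v|^2)$ and $\vp=-\langle u^0,v\rangle_*+O(|v|^2)$. Since $|u^0|_*^2=w^2-K$,
\[
|v|_*^2\le\vp^2+O(|v|^3)\le(w^2-K)|v|_*^2+O(|v|^3).
\]
If $w^2<1+K$, this forces $v=0$ near $-\infty$. Then $q=\vp=0$ there, and the solution is constant by uniqueness.
\end{proof}

Now assume \eqref{H1}, and let $\mathsf A(p)$ be the Jacobian of \eqref{ode} at $(U^0,0)$. With $Jv=v\times B$ we have
\[
\det(a\mu-J)=a\mu(a^2\mu^2+|B|^2),\qquad
\nu\cdot(a\mu-J)^{-1}\nu=\frac{a^2\mu^2+s^2|B|^2}{a\mu(a^2\mu^2+|B|^2)} .
\]
By a Schur complement, the characteristic polynomial of $\mathsf A$ is a nonzero multiple of $\mu^2Q(\mu^2)$, where
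\[
Q(X)=a_\infty^2(n^0-X)(a_\infty^2X+|B|^2)-\big(K(n^0-X)+n^0\big)(a_\infty^2X+s^2|B|^2).
\]
The leading coefficient of $Q$ is $-a_\infty^2(a_\infty^2-K)<0$, and $Q(0)=n^0s^2|B|^2(w^2-c^2)>0$. So $\mathsf A$ has a simple eigenvalue $\mu_+>0$, and all its other eigenvalues have nonpositive real part. The eigenvector $e_+$ has a nonzero $\phi$ component: otherwise the Poisson equation makes its $r$ component vanish, and the invertibility of $a_\infty\mu_+-J$ makes its $u$ component vanish.

Let $\mu_0=\frac12\min_p\mu_+$, and let $\mathcal C_\mu$ be the space of continuous functions on $(-\infty,0]$ that are $O(e^{\mu z})$. Let $\Pi$ be the spectral projector on $e_+$. For $\mu\in[\mu_0/2,\mu_0]$ and $H\in\mathcal C_\mu$, the solutions of $Y'=\mathsf AY+H$ in $\mathcal C_\mu$ are
\begin{equation}\label{duh}
Y=\lambda e^{\mu_+z}e_++\int_0^ze^{(z-z')\mathsf A}\Pi H\,dz'+\int_{-\infty}^ze^{(z-z')\mathsf A}(I-\Pi)H\,dz',\qquad\lambda\in\R .
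\end{equation}
Thus $H$ and the $\phi$ component of $Y(0)$ determine $Y$, with bounds uniform in $p$ and $\mu$. For $\delta\le\delta_0$, the implicit function theorem in $\mathcal C_{\mu_0}$ gives a unique small layer $\bar U=U^0|_\Gamma+\tilde U^0$ with $\bar\phi(0)=\phi_w$. It is smooth in $p$ with values in $\mathcal C_{\mu_0}$, and
\begin{equation}\label{dec}
|\pa_z^j\tilde U^0|\le C_0\delta e^{\mu_0z},\qquad j\le5 .
\end{equation}

\subsection{The presheath}

The steady planar layers of \eqref{EL} solve
\begin{equation}\label{ode2}
ar'+a'=0,\qquad au'+r'\nu=u\times B,\qquad a(0)=1,\qquad U(-\infty)=U^0 .
\end{equation}
Their reduction to a quadrature is classical \cite{Ch,Ri}. What we add is the inequality \eqref{shear}.

\begin{lemma}\label{lemP}
Let $w>1$ and $0<a_\infty<1$. Then \eqref{ode2} has a solution $\bar U$ with $\bar a'>0$, which converges exponentially at $-\infty$. It is a smooth function of $(p,\bar a)$ for $\bar a\in[a_\infty,1]$. Near $z=0$, $\bar a$ is a smooth function of $p$ and $\zeta=\sqrt{-z}$, with $\pa_\zeta\bar a<0$. If a dot denotes $d/da$, then $\dot r=-1/a$ and
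\begin{equation}\label{shear}
|\dot u_\tau|^2\le m(a):=a^{-2}-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\sqrt{1-s^2}$, which is positive since $s<a_\infty<1$. Choose an orthonormal frame $(e_1,e_2,\nu)$ in which $u^0=w(\gamma,0,s)$ and $u\times B=|B|(su_2,\ j,\ -\gamma u_2)$, where $j=\gamma a-su_1$. Then \eqref{ode2} reads $r=r^0-\ln(a/a_\infty)$ and
\[
au_1'=s|B|u_2,\qquad au_2'=|B|j,\qquad a\,m(a)\,a'=\gamma|B|u_2 .
\]
Taking $a$ as the variable, we define $u_1$ and $u_2\ge0$ by
\[
\dot u_1=sm/\gamma,\qquad u_2\dot u_2=jm/\gamma,\qquad (u_1,u_2)(a_\infty)=(w\gamma,0).
\]
We have $j(a_\infty)=0$ and $\gamma\,dj/da=\gamma^2-s^2m=1-s^2/a^2>0$. Hence $j$ and $u_2$ are both equal to $a-a_\infty$ times a smooth positive function on $[a_\infty,1]$. The relation
\[
z=-\int_a^1\frac{\xi\,m(\xi)}{\gamma|B|u_2(\xi)}\,d\xi
\]
defines $\bar a(z)$. The integrand has a simple pole at $a_\infty$ and a simple zero at $1$, which gives the stated behaviour at both ends.

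For \eqref{shear}, observe that
\[
\frac{d}{da}\,j^2=\Big(\frac{\gamma^2}{m}-s^2\Big)\frac{d}{da}\,u_2^2 .
\]
Both $\gamma^2/m-s^2$ and $u_2^2$ increase with $a$, so $j^2\le(\gamma^2/m-s^2)u_2^2$. Therefore
\[
|\dot u_\tau|^2=\frac{m^2}{\gamma^2}\Big(s^2+\frac{j^2}{u_2^2}\Big)\le m .\qedhere
\]
\end{proof}

The computation made for \eqref{ode} shows that the Jacobian of \eqref{ode2} at $U^0$ has eigenvalues $0,0,\pm\mu_+$, where $\mu_+^2=|B|^2(a_\infty^2-s^2)/(a_\infty^2(1-a_\infty^2))$. We again put $\mu_0=\frac12\min_p\mu_+$, and \eqref{duh} still applies.

\subsection{Correctors and proof of Theorem \ref{th3}}

Let $\sum\eps^kP^k(p,z)$ be the Taylor expansion of the interior series in $d=-\eps z$. The $P^k$ are polynomials in $z$. Put $\mathsf U^k=P^k+\tilde U^k$, so that $\mathsf U^0=\bar U$. For $k\ge1$ the equations near the wall read
\begin{equation}\label{corr}
\mathcal L\,\mathsf U^k=H^k(\mathsf U^0,\dots,\mathsf U^{k-1}),
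\end{equation}
where $\mathcal L$ is the linearization of \eqref{ode} or \eqref{ode2} at $\bar U$. The $P^k$ solve the same equations with each $\mathsf U^j$ replaced by $P^j$. By induction and subtraction, $\tilde U^k$ solves a linear equation whose source is $O(e^{\mu z})$ at $-\infty$ for every $\mu<\mu_0$, with all its derivatives.

\smallskip
a) For \eqref{EP}, this equation has the form $Y'=(\mathsf A+O(\delta))Y+H$, with the condition $\tilde\phi^k(0)=-\phi^k|_\Gamma$. It is solved by \eqref{duh} and a Neumann series. Derivatives in $p$ are estimated by differentiating the equation. Taylor's formula shows that \eqref{ans} leaves a residual $O(\eps^N)$ in the evolution equations and $O(\eps^{N+1})$ in the Poisson equation, with all their $\eps\pa_{t,x}$ derivatives. We remove the second residual by redefining $r_\ap=\ln(e^{\phi_\ap}-\eps^2\Delta\phi_\ap)$. With $\sigma_0=\mu_0/2$, the bounds \eqref{bX} follow from \eqref{dec}.

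\smallskip
b) For \eqref{EL}, we need $\mathsf U^k$ smooth in $(p,\zeta)$, with normal velocity vanishing at $z=0$. Assume this for the indices $1,\dots,k-1$. Derivatives in $z$ enter $H^k$ only through the products $(\mathsf u^j\cdot\nu)\,\pa_z\mathsf U^{k-j}$ with $1\le j\le k-1$. So $H^k$ is smooth in $(p,\zeta)$.

Write $\mathsf U^k=\chi(z)P^k+V$, where $\chi=0$ near $0$ and $\chi=1$ near $-\infty$. Then $V=(q,v)$ must solve $\mathcal LV=H$, with $H=(H_0,H_\nu,H_\tau)$ decaying and smooth in $(p,\zeta)$. By \eqref{duh} and a Neumann series there is a decaying solution on $(-\infty,-L]$ for large $L$, smooth in $p$. It extends to $z<0$. In the unknowns $\psi=q+v_\nu/\bar a$, $\pi=(1/\bar a-\bar a)v_\nu$ and $v_\tau$, the system is
\[
\psi'=\frac{H_0}{\bar a},\qquad \pi'=\frac{H_0}{\bar a}-H_\nu-(v_\tau\times B)_\nu,\qquad \bar av_\tau'=(v\times B)_\tau-v_\nu\bar u_\tau'+H_\tau .
\]
Now $\pa_\zeta=-2\zeta\pa_z$, and both $\zeta/(1/\bar a-\bar a)$ and $\bar u_\tau'$ are smooth in $\zeta$. So this is a regular linear system in $\zeta$, and $(\psi,\pi,v_\tau)$ is smooth up to $\zeta=0$.

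The decaying homogeneous solution $\bar U'$ has $\pi(0)=\gamma|B|\bar u_2(0)>0$. Subtracting a multiple of it, we arrange that $\pi(0)=0$. The second equation shows that $\pi/\zeta^2$ is smooth, hence so is $v_\nu/\zeta$. This completes the induction. In the residual, each singular factor $\pa_z\tilde U^k$ is multiplied by a normal velocity that vanishes at the wall. Taylor's formula therefore gives $[R]_8\le C\eps^N$. \qed

\smallskip
In the situation of Proposition \ref{prop1}, ii), the construction is simpler. The system \eqref{lin} has one incoming characteristic, and prescribing $r^k$ is a maximal, strictly dissipative boundary condition. We prescribe it so that $\phi^k=0$ on the wall. A smooth solution is obtained by extending the problem to $t<0$ with data that vanish in the past \cite{BS}. Then Theorem \ref{th3}, i) holds with no layer terms at that wall.

\smallskip
We record some consequences of Theorem \ref{th3}, ii). Let $\varpi=\eps^{-1}\bar a'(p,-d/\eps)$ in the collar and $\varpi=0$ elsewhere. Let $A=u_\ap\cdot\nu$. If $d_0$ is small, then in the collar
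\begin{equation}\label{bY1}
\pa_\nu U_\ap=\varpi\,\dot{\bar U}+O(\varrho^{-1}),\qquad A=\bar a+O(d+\eps),\qquad A\ge c_0,\qquad c_0\varrho\le1-A\le C\varrho .
\end{equation}
Outside the collar $\na U_\ap$ is bounded. On all of $\Omega$, for $1\le|\beta|\le9$,
\begin{gather}
\varrho^{-1}\le C(1+\eps\varpi),\qquad (d+\eps)\varpi\le C\varrho^{-1},\label{bY2}\\
|Z^\beta U_\ap|\le C\eps,\qquad |Z^\beta u_{\ap,3}|\le C\eps\varrho,\qquad |Z^\beta\pa_3U_\ap|+\eps|\pa_3U_\ap|\le C\varrho^{-1}.\label{bY3}
\end{gather}
The bounds involving a factor $\varrho$ use the fact that $A=1$ on $\Gamma$.

\section{Linear stability}

\subsection{A weighted estimate for the sheath}

Let $\ell=1/n^0$ and $D=\pa_t+u\cdot\na$. We consider smooth solutions of
\begin{equation}\label{L}
\left\{\begin{aligned}
&Dq+\dv v=f_1,\\
&Dv+K\na q+\na\vp-\eps^{-1}v\times B=f_2,\\
&\vp-\ell\eps^2\Delta\vp=q+\eps g,
\end{aligned}\right.
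\end{equation}
where $u$ is a given field such that
\begin{equation}\label{hu}
\eps^{-1}|u-u^0|+|\na u|\le C_0\delta\om+C .
\end{equation}
For $\delta$ small, we have $u\cdot\nu\ge\sqrt K+c_0$ in a fixed neighbourhood of $\Gamma$. Put
\[
\se=(1+K)q^2+|v|^2+\ell\big(K|\eps\na q|^2+|\eps\na v|^2\big),\qquad
\ssf=|f_1|+\sqrt K|\eps\na f_1|+|f_2|_1+|g| .
\]
The following lemma is a version of the third energy estimate of \cite{GHR2}. It assumes no boundary condition on $\vp$.

\begin{lemma}\label{lemA}
For $\eta=1$ and for $\eta=2-e^{-\sigma d/\eps}$,
\begin{multline*}
\frac d{dt}\int_\Omega\eta\se+c_0\int_\Gamma\se+c_0\int_\Omega|\na\eta|\se
\le C_0\int_\Gamma|\vp|_1^2+C_0\int_\Omega|\na\eta||\vp|_1^2\\
+\int_\Omega\Big((C_0\delta\om+C)\se+C|\vp|_1^2+C_0\se^{1/2}\ssf\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Multiply the first two equations by $2(1+K)q$ and $2v$. Multiply their $\eps\pa_j$ derivatives by $2K\ell\eps\pa_jq$ and $2\ell\eps\pa_jv$, and add everything. The Lorentz force is skew, so it contributes only through the bounded term $v\times\pa_jB$. By the third equation,
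\[
q\dv v+v\cdot\na\vp+\ell\eps^2\na v:\na^2\vp=\dv(\vp v)+\ell\eps^2\dv\big((\na\vp\cdot\na)v-\na\vp\dv v\big)-g\,\eps\dv v .
\]
We obtain $\pa_t\se+\dv(F+G)=S$, where
\[
F=u\se+2K\Big(qv+\ell\eps^2\sum_j\pa_jq\,\pa_jv\Big),\qquad |G|\le C_0|\vp|_1\se^{1/2},
\]
and $|S|$ is bounded by the last integrand in the statement. Near $\Gamma$ we have $F\cdot\nu\ge(u\cdot\nu-\sqrt K)\se\ge c_0\se$ and $\na\eta=-|\na\eta|\nu$. Away from $\Gamma$, $\na\eta$ is bounded. Multiply by $\eta$, integrate, and apply Young's inequality to $G$.
\end{proof}

\subsection{From the wall into the layer}

The terms in $\vp$ on the right of Lemma \ref{lemA} are singular and not small. They will be controlled by the next estimate. Put $\mathcal V=|(q,v)|_1+|\vp|_2$ and
\[
\mathcal B(t)=\sup_{[0,t]}\|(q,v)\|^2+\int_0^t\!\!\int_\Gamma\big(q^2+|v|^2+|\eps\pa_\nu\vp|^2\big).
\]

\begin{proposition}\label{propB}
Assume that $\vp=0$ on $\Gamma$. For each $\Lambda\ge1$ there is $C_\Lambda$, independent of $\eps$ and $\phi_w$, such that for $t\le T$
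\begin{multline*}
\int_0^t\!\!\int_\Omega\om q^2\le\frac{C_0}{\Lambda^2}\int_0^t\!\!\int_\Omega\om|\eps\na_{t,y}q|^2+C\int_0^t\|\mathcal V\|^2\\
+C_\Lambda\Big(\mathcal B(t)+\delta^2\int_0^t\!\!\int_\Omega\om\mathcal V^2+\eps\int_0^t\|(f_1,f_2,g)\|^2\Big).
\end{multline*}
\end{proposition}

\begin{proof}
{\bf 1) A scalar inequality.} Let $0\le\sigma_1<\sigma_2$, $\mu\in\mathbb C$ and $\psi\in C^1_c([0,\infty))$, and call $\xi$ the variable. Then
\begin{equation}\label{scal}
\|e^{-\sigma_2\xi}\psi\|_{L^2}\le C(\sigma_2-\sigma_1)\Big(|\psi(0)|+\|e^{-\sigma_1\xi}(\psi'-\mu\psi)\|_{L^2}\Big),
\end{equation}
with a constant that depends only on $\sigma_2-\sigma_1$. Indeed, if ${\rm Re}\,\mu\le(\sigma_1+\sigma_2)/2$, write Duhamel's formula from $0$ and multiply by $e^{-\sigma_2\xi}$. Otherwise write it from $+\infty$ and multiply by $e^{-\sigma_1\xi}$. In both cases the kernel is bounded by $e^{-(\sigma_2-\sigma_1)|\xi-\xi'|/2}$, and Young's inequality applies.

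\smallskip
{\bf 2) Constant coefficients.} Take $\eps=1$ in the half-space $\{\xi>0\}$, with $t\in\R$. Freeze $u$, $B$, $\ell$ at the values of $u^0$, $B$, $\ell$ at a point of $[0,T]\times\Gamma$. Let $(q,v,\vp)$ be smooth and compactly supported, with $\vp=0$ at $\xi=0$, and let $h$ be the resulting source. Since $u^0\cdot\nu>\sqrt K$, we can solve for the normal derivatives. The Fourier transform in $(t,y)$ of $Y=(q,v,\vp,\pa_\xi\vp)$ then satisfies
\[
\pa_\xi\hat Y=\mathsf M\hat Y+O(|\hat h|),
\]
where the $6\times6$ matrix $\mathsf M$ is bounded by $C_\Lambda$ at frequencies of size at most $\Lambda$. Put $\mathsf M$ in triangular form by a unitary change of basis. Apply \eqref{scal} to the six components in turn, with exponents $0,\sigma/12,\dots,\sigma/2$. At frequencies larger than $\Lambda$, use the derivative of $q$ instead. Plancherel's theorem gives
\begin{equation}\label{froz}
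\int e^{-\sigma\xi}q^2\le C_\Lambda\Big(\int_{\xi=0}|Y|^2+\int|h|^2\Big)+\frac1{\Lambda^2}\int e^{-\sigma\xi}|\na_{t,y}q|^2 .
\end{equation}

\smallskip
{\bf 3) Localization.} Let $I$ be the set of times in $[0,t]$ within $\eps$ of $0$ or of $t$. Since $\om\le1/\eps$, we have $\int_I\int\om q^2\le2\mathcal B(t)$. This settles the case $t\le2\eps$. The region $d\ge\sqrt\eps$ is harmless because $\om\le C$ there.

Otherwise choose $\kappa$ compactly supported in $(0,t)$, equal to $1$ outside $I$, with $0\le\kappa\le1$ and $|\kappa'|\le2/\eps$. Choose a partition $\sum\chi_j^2=1$ in $(t,y)$ with bounded overlap, at scale $\sqrt\eps$. Choose a cutoff $\chi$ equal to $1$ on $[0,1]$ and supported in $[0,2]$. Put $\theta_j=\kappa\chi_j\,\chi(d/\sqrt\eps)$.

Multiply the first two equations of \eqref{L} by $\eps$, and freeze the coefficients at a boundary point of the support of $\theta_j$. By \eqref{hu}, $\theta_j(q,v,\vp)$ solves the frozen system with a source $h_j$ such that, on that support,
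\[
|h_j|\le\eps|(f_1,f_2,g)|+(C_0\delta\eps\om+C\sqrt\eps)\,\mathcal V+C_0\mathbf 1_I|(q,v)| .
\]
The second term comes from freezing the coefficients and from the derivatives of $\chi_j$ and $\chi$. The last comes from $\kappa'$. After rescaling, \eqref{froz} becomes
\[
\iint\om(\theta_jq)^2\le C_\Lambda\Big(\iint_\Gamma\theta_j^2|(q,v,\eps\pa_\nu\vp)|^2+\frac1\eps\iint|h_j|^2\Big)+\frac1{\Lambda^2}\iint\om|\eps\na_{t,y}(\theta_jq)|^2 .
\]
Sum over $j$, using $\eps\om\le1$ and $|I|\le2\eps$. This gives the result.
\end{proof}

\subsection{The presheath}

Let $U_\ap$ be as in Theorem \ref{th3}, ii). For $V=(q,v)$ put
\[
L_uV=(\pa_t+u\cdot\na)V+(\dv v,\na q)+v\cdot\na U_\ap-\eps^{-1}(0,v\times B).
\]
Let $\Omega_h=\{d>h\}$ for $0\le h\le\eps$.

\begin{proposition}\label{propC}
Assume \eqref{H2}, $|u-u_\ap|\le M\eps$ and $|\na(u-u_\ap)|\le M\varrho^{-1}$. Let $V$ be $C^1$ in $\Omega_h$ and continuous up to $\pa\Omega_h$, with $v_\nu=0$ there and $L_uV$ integrable. Then, for $\eps\le\eps_0(M)$ and uniformly in $h$,
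\[
\frac d{dt}\int_{\Omega_h}n_\ap^2|V|^2+c_0\int_{\Omega_h}\varpi|V|^2\le C_M\int_{\Omega_h}|V|^2+2\int_{\Omega_h}n_\ap^2\,V\cdot L_uV .
\]
\end{proposition}

\begin{proof}
A direct computation gives
\[
\pa_t(n_\ap^2|V|^2)+\dv\big(n_\ap^2(u|V|^2+2qv)\big)+n_\ap^2\mathcal Q=2n_\ap^2V\cdot L_uV,
\]
where
\[
\mathcal Q=-(2\pa_tr_\ap+2u\cdot\na r_\ap+\dv u)|V|^2-4q\,v\cdot\na r_\ap+2(v\cdot\na U_\ap)\cdot V .
\]
The outgoing flux on $\pa\Omega_h$ is $n_\ap^2(u\cdot\nu)|V|^2\ge0$. In the collar, write $a=\bar a$. By \eqref{bY1} and \eqref{bY2}, up to errors $O(\varrho^{-1})$ we have
\[
\pa_\nu r_\ap=-\varpi/a,\qquad u\cdot\na r_\ap=-\varpi,\qquad\dv u=\varpi,\qquad\pa_\nu u_{\ap,\tau}=\varpi\dot u_\tau .
\]
Hence $\mathcal Q=\varpi\mathcal Q_0+O(\varrho^{-1})|V|^2$, with
\begin{align*}
\mathcal Q_0&=|V|^2+\frac2a\,qv_\nu+2v_\nu^2+2v_\nu\,\dot u_\tau\cdot v_\tau\\
&=\Big(q+\frac{v_\nu}a\Big)^2+|v_\tau+v_\nu\dot u_\tau|^2+\Big(3-\frac1{a^2}-|\dot u_\tau|^2\Big)v_\nu^2 .
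\end{align*}
By \eqref{shear}, the last coefficient is at least $4-2a_\infty^{-2}$, which is positive by \eqref{H2}. So $\mathcal Q_0\ge c_0|V|^2$. The error is absorbed because $\varrho^{-1}\le C(1+\eps\varpi)$. Outside the collar $\mathcal Q=O(|V|^2)$.
\end{proof}

\begin{remark}
No other scalar weight lowers the threshold. With the weight $\bar n\,\eta(\bar a)$ and $k=-a\dot\eta/\eta$, the form $\mathcal Q_0$ becomes
\[
k(q+v_\nu/a)^2+k|v_\tau|^2+(2-km)v_\nu^2+2v_\nu\dot u_\tau\cdot v_\tau .
\]
It is nonnegative only if $|\dot u_\tau|^2\le k(2-km)\le1/m$. Since \eqref{shear} is an equality in the limit $a\to a_\infty$, this requires $a_\infty\ge1/\sqrt2$. We do not claim that the presheath is unstable below this value.
\end{remark}

\section{Nonlinear stability}

\subsection{The Euler--Poisson system}

Write $U=U_\ap+(q,v,\vp)$ and
\[
\W=|q|_3+\sqrt K|q|_4+|v|_4+|\vp|_5,\qquad E=\int_\Omega\W^2,\qquad\D=\int_\Omega\om\W^2 .
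\]
Theorem \ref{th1} and Proposition \ref{prop1}, ii) follow from the next statement, Sobolev's inequality, and the bound $|U_\ap-\Ul|\le C\eps$. Its proof uses only \eqref{bX} and $u^0\cdot\nu>\sqrt K$.

\begin{theorem}\label{th4}
Let $U_\ap$ be as in Theorem \ref{th3}, i), with $\delta\le\delta_0$ and $\delta_0$ small. For all small $\eps$ and all smooth initial data with $\|(q,v)(0)\|_4\le\eps^3$, the solution of \eqref{EP} exists on $[0,T]$ and
\[
\sup_{[0,T]}E\le C\big(E(0)+\eps^{2N}\big)\le C\eps^6 .
\]
\end{theorem}

\begin{proof}
For fixed $\eps$ we use the standard local theory, as in \cite{NOS,GHR2}. There is a unique smooth local solution. It continues as long as $u\cdot\nu-\sqrt K$ stays bounded below by a positive constant on $\Gamma$ and
\[
\mathcal H:=\|q\|_3+\sqrt K\|q\|_4+\|v\|_4
\]
stays bounded. Indeed, the map $r\mapsto\phi$ gains two derivatives and the Lorentz force has order zero. Each step of the Picard iteration is a symmetric hyperbolic system if $K>0$, or a pair of transport equations if $K=0$, with only outgoing characteristics.

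We work on the maximal interval where $\mathcal H\le\eps^{5/2}$. There Sobolev's inequality gives $|(q,v)|_1\le C\eps$, so \eqref{hu} holds for $u=u_\ap+v$. The potential satisfies
\begin{equation}\label{Pd}
-\eps^2\Delta\vp+e^{\phi_\ap}(e^\vp-1)=n_\ap(e^q-1),\qquad\vp|_\Gamma=0,
\end{equation}
and the maximum principle gives $|\vp|\le C\eps$.

\medskip
{\bf A. Sources and elliptic estimates.} The perturbation solves \eqref{L} with $f_1=-v\cdot\na r_\ap-R_1$, $f_2=-v\cdot\na u_\ap-R_2$ and
\[
\eps n^0g=(n_\ap-n^0)q-(e^{\phi_\ap}-n^0)\vp+n_\ap(e^q-1-q)-e^{\phi_\ap}(e^\vp-1-\vp).
\]
For $|\alpha|\le3$, $(\eps\pa_x)^\alpha(q,v,\vp)$ solves \eqref{L} with sources that also contain commutators. The corresponding quantity $\ssf_\alpha$ satisfies
\begin{equation}\label{src}
\ssf_\alpha\le C_0\delta\om\W+\mathsf r,\qquad\|\mathsf r\|\le C(E^{1/2}+\eps^N).
\end{equation}
To see this, we list the terms.
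\begin{itemize}
\item Terms linear in the perturbation that contain a derivative of $U_\ap$, or a factor $\eps^{-1}(U_\ap-U^0)$, are bounded by $(C_0\delta\om+C)\W$ by \eqref{bX}.
\item The commutators with $\eps^{-1}B$ and with $\ell$ contribute at most $C\W$.
\item The nonlinear terms belong to $\mathsf r$. For $|\beta|\le k\le4$, Moser's inequalities give
\begin{gather*}
\big\|[(\eps\pa_x)^\beta,v\cdot\na]f\big\|\le C\big(\|\na v\|_{L^\infty}\|f\|_k+\|\na f\|_{L^\infty}\|v\|_k\big),\\
\|e^q-1-q\|_3+\|e^\vp-1-\vp\|_3\le C\eps\|(q,\vp)\|_3,
\end{gather*}
and $\na(q,v)$ is bounded.
\end{itemize}
In the same way, $|g|_3$ satisfies \eqref{src} without the term $\eps^N$.

For $\psi$ vanishing on $\Gamma$ and $k\le3$, we have $\|\psi\|_{k+2}\le C_0\|\psi-\ell\eps^2\Delta\psi\|_k$. Taking $\psi=\vp$ and absorbing $\eps g$, we get $E\le C_0\mathcal H^2$. Taking $\psi=\om^{1/2}\vp$ produces a commutator of relative size $O(\sigma)$. We fix $\sigma\le\sigma_0$ small enough to absorb it, and obtain
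\begin{equation}\label{ell}
\int\om|\vp|_{k+2}^2\le C_0\int\om|q|_k^2+C_0\delta^2\D+CE,\qquad k=0,3 .
\end{equation}

\medskip
{\bf B. The weighted estimate.} Apply Lemma \ref{lemA} with $\eta=2-e^{-\sigma d/\eps}$ to each $(\eps\pa_x)^\alpha(q,v,\vp)$, $|\alpha|\le3$, and add. Near $\Gamma$ we have $|\na\eta|=\sigma\om$. By \eqref{ell} with $k=3$, the damping term controls $c_0\D-CE$. The trace and interpolation inequalities for $\om^{1/2}\vp$ give, for each $\theta>0$,
\[
\int_\Gamma|\vp|_4^2+\int\om|\vp|_4^2\le\theta\int\om|\vp|_5^2+C_\theta\int\om\vp^2 .
\]
Fix $\theta$ small, and use \eqref{src} and \eqref{ell} with $k=0$. For $\delta$ small we obtain
\begin{equation}\label{high}
E(t)+\int_0^t\D\le C_0\int_0^t\!\!\int\om q^2+C\mathcal G(t),\qquad\mathcal G(t):=E(0)+\eps^{2N}+\int_0^tE .
\end{equation}

\medskip
{\bf C. The boundary values.} We use the physical energy, as in \cite{GHR1,GHR2}. The function $\rho=n-n_\ap$ equals the left side of \eqref{Pd} and satisfies
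\[
\pa_t\rho+\dv(\rho u+n_\ap v)=-n_\ap R_1 .
\]
Multiply this equation by $\vp$. Let $\Theta(\vp)=1+(\vp-1)e^\vp\ge0$. Up to errors bounded by $\int(C_0\delta\om+C)|\vp|_1^2$, we have
\begin{align*}
\int\vp\,\pa_t\rho&=\frac d{dt}\int\Big(\frac12|\eps\na\vp|^2+e^{\phi_\ap}\Theta(\vp)\Big),\\
\int\vp\dv(\rho u)&=\eps^2\int\Delta\vp\;u\cdot\na\vp-\int e^{\phi_\ap}u\cdot\na(e^\vp-1-\vp)=\frac12\int_\Gamma(u\cdot\nu)|\eps\pa_\nu\vp|^2 .
\end{align*}
The last step uses that $\na\vp$ is normal on $\Gamma$. The remaining term is $-\int n_\ap v\cdot\na\vp$. It cancels when we add the first two equations of \eqref{L} multiplied by $Kn_\ap q$ and $n_\ap v$. The boundary flux from these two equations is nonnegative because $u\cdot\nu>\sqrt K$. Therefore
\begin{multline*}
\frac d{dt}\int\Big(\frac{n_\ap}2(Kq^2+|v|^2)+\frac12|\eps\na\vp|^2+e^{\phi_\ap}\Theta(\vp)\Big)+c_0\int_\Gamma|\eps\pa_\nu\vp|^2\\
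\le C_0\delta\D+C(E+\eps^{2N}).
\end{multline*}
Now apply Lemma \ref{lemA} with $\eta=1$ to $(q,v,\vp)$ itself. On $\Gamma$ we have $|\vp|_1=|\eps\pa_\nu\vp|$, which has just been estimated. Thus
\begin{equation}\label{low}
\mathcal B(t)\le C_0\delta\int_0^t\D+C\mathcal G(t).
\end{equation}

\medskip
{\bf D. End of the proof.} By \eqref{src} and the equation for $q$,
\[
\eps\|(f_1,f_2,g)\|^2\le C_0\delta^2\D+C(E+\eps^{2N}),\qquad\int\om|\eps\na_{t,y}q|^2\le C_0\D+C(E+\eps^{2N}).
\]
Insert these bounds and \eqref{low} in Proposition \ref{propB}, and insert the result in \eqref{high}:
\[
E(t)+\int_0^t\D\le\Big(\frac{C_0}{\Lambda^2}+C_\Lambda\delta\Big)\int_0^t\D+C\mathcal G(t).
\]
Choose $\Lambda$ large, then $\delta_0$ small, so that the bracket is at most $1$. Gronwall's lemma gives $E\le C(E(0)+\eps^{2N})\le C\eps^6$. Hence $\mathcal H\le\frac12\eps^{5/2}$ for small $\eps$, and the solution extends to $[0,T]$.
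\end{proof}

\subsection{The Euler--Lorentz system: proof of Theorem \ref{th2}}

At $\Gamma$ the system \eqref{EL} is characteristic and $U_\ap$ is not Lipschitz. We therefore solve on $\Omega_h$, $0<h\le\eps$, and let $h\to0$.

\medskip
{\bf A. The truncated problem.} Extend $B$ and the initial data of \eqref{PE} beyond $\overline\Omega$, and solve backwards in time. This extends $(n^0,w^0)$ smoothly to some interval $[-t_0,T]$ on which \eqref{H2} holds. Construct $U_\ap$ on that interval. Let $\chi(t)$ vanish near $-t_0$ and equal $1$ for $t\ge0$. We solve
\begin{equation}\label{trunc}
L_uV=-\chi R\ \text{ in }\Omega_h,\qquad u=u_\ap+v,\qquad v_\nu|_{\pa\Omega_h}=0,\qquad V=0\ \text{ near }t=-t_0 .
\end{equation}
For $t\ge0$ this says exactly that $U_\ap+V$ solves the equations in \eqref{EL}.

The system is symmetric hyperbolic. On $\pa\Omega_h$ we have $0<A<1$, so the boundary is noncharacteristic. The boundary form $A|V|^2+2qv_\nu$ has signature $(3,1)$ and is positive definite on $\{v_\nu=0\}$. A problem of this kind, with smooth data vanishing in the past, has a unique smooth local solution, which continues as long as it remains bounded in $W^{1,\infty}$ \cite{Me,BS}.

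Put $\hat v=v_3/\varrho$ and $X=(\hat v,\ \varrho\,\eps\pa_3V)$. The fields $Z$ commute with $\varrho$. We work on the maximal interval where
\begin{equation}\label{boot}
[V]_5+[X]_4\le\eps\qquad\text{in }\Omega_h .
\end{equation}
There Proposition \ref{propC} applies. All norms below are taken on $\Omega_h$, and no constant depends on $h$. We shall use repeatedly that, in a product of total order at most $8$, at most one factor has order larger than $4$.

\medskip
{\bf B. Normal derivatives.} In the collar, with $a=A+v_\nu$, equation \eqref{trunc} reads
\begin{equation}\label{norm}
\begin{aligned}
a\,\eps\pa_\nu q+\eps\pa_\nu v_\nu+v_\nu\,\eps\pa_\nu r_\ap&=G_0,\\
a\,\eps\pa_\nu v_\nu+\eps\pa_\nu q+v_\nu\,\eps\pa_\nu A&=G_\nu,\\
a\,\eps\pa_\nu v_\tau+v_\nu\,\eps\pa_\nu u_{\ap,\tau}&=G_\tau .
\end{aligned}
\end{equation}
The right side contains no normal derivative, and by \eqref{boot}
\begin{equation}\label{Gb}
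[G]_k\le C\big([V]_{k+1}+\eps^N\big),\qquad k\le7 .
\end{equation}
The normal momentum equation for $U_\ap$ shows that $\Xi=\eps\pa_\nu r_\ap+A\,\eps\pa_\nu A$ satisfies $[\Xi]_7\le C$. Eliminating $\pa_\nu q$ from the first two lines of \eqref{norm}, we find
\[
\eps\pa_\nu\Big(v_\nu\big(A^2-1+Av_\nu+\tfrac13v_\nu^2\big)\Big)=G_*:=aG_\nu-G_0+\Xi v_\nu,
\]
and $G_*$ also satisfies \eqref{Gb}. Integrate from $d=h$, where $v_\nu=0$, and divide by $\varrho^2=d/\eps$. For $h\le d\le\eps$ this gives
\[
\frac{v_\nu}\varrho\Big(\frac{1-A^2}{\varrho}-A\frac{v_\nu}\varrho-\frac\varrho3\Big(\frac{v_\nu}\varrho\Big)^2\Big)=\frac1d\int_h^dG_* .
\]
By \eqref{bY1} and \eqref{bY3}, $(1-A^2)/\varrho$ is bounded below and has bounded $Z$ derivatives. The nonlinear terms are absorbed by \eqref{boot}. So
\begin{equation}\label{hat}
[\hat v]_k\le\frac Cd\int_h^d[G_*]_k,\qquad h\le d\le\eps,\quad k\le7 .
\end{equation}
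For $d\ge\eps$ we simply have $\hat v=v_3$.

Next, \eqref{norm} expresses
\[
(A+1)\,\eps\pa_\nu(q+v_\nu),\qquad(A-1)\,\eps\pa_\nu(q-v_\nu),\qquad A\,\eps\pa_\nu v_\tau
\]
as linear combinations of the components of $G-(v_\nu/\varrho)\,\varrho\,\eps\pa_\nu(U_\ap+V)$. By \eqref{bY1}, \eqref{bY3} and \eqref{boot}, in the collar
\begin{equation}\label{Xb}
[X]_k+[\eps\pa_\nu(q+v_\nu,v_\tau)]_k\le C\big([G]_k+[\hat v]_k\big),\qquad k\le7 .
\end{equation}
Outside the collar $\eps\pa_3$ is one of the fields $Z$. The averaging operator in \eqref{hat} is bounded on $L^\infty$ and, by Hardy's inequality, on $L^2$. Hence
\begin{equation}\label{XV}
\big\|[X]_7\big\|\le C\big(\big\|[V]_8\big\|+\eps^N\big),\qquad\sup[X]_4\le C\big(\sup[V]_5+\eps^N\big).
\end{equation}

We also have
\begin{equation}\label{sob}
\sup[V]_5\le C\eps^{-5/2}\big(\big\|[V]_8\big\|+\eps^N\big).
\end{equation}
Indeed, the embedding $H^2(\T^2)\subset L^\infty$ costs two $Z$ derivatives and a factor $\eps^{-2}$. The one-dimensional Sobolev inequality in $x_3$ costs one derivative $\eps\pa_3$ and a factor $\eps^{-1/2}$. By \eqref{XV} it applies to $V$ where $d\ge\eps$, and by \eqref{Xb} it applies to $(q+v_\nu,v_\tau)$ in the whole collar. For $v_\nu$ and $d\le\eps$, \eqref{hat} and the Cauchy--Schwarz inequality give directly $[v_\nu]_5\le C\eps^{-1/2}\|[G_*]_5\|_{L^2_{x_3}}$.

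\medskip
{\bf C. Conormal derivatives.} For $|\alpha|\le8$, we have $Z^\alpha v_\nu=0$ on $\pa\Omega_h$ and
\begin{equation}\label{comm}
|L_uZ^\alpha V|\le C\big(\varrho^{-1}[V]_8+[X]_7+\eps^N\big).
\end{equation}
The terms of the commutator are estimated as follows, with $\beta\ne0$ and $\beta+\beta'=\alpha$.
\begin{itemize}
\item By \eqref{bY3}, $Z^\beta u_\ap\cdot Z^{\beta'}\na V$ is bounded by $C([V]_8+[X]_7)$, and $Z^{\beta'}v\cdot Z^\beta\na U_\ap$ by $C\varrho^{-1}[V]_7$.
\item The coefficients $\eps^{-1}Z^\beta B$ are bounded.
\item The terms due to $[Z_3,\pa_3]$ are supported where $\varrho=1$ and are bounded by $C[X]_7$.
\item By \eqref{boot}, $Z^\beta v_\tau\cdot Z^{\beta'}\na_yV$ is bounded by $C[V]_8$.
\item If $|\beta|\le7$, then $Z^\beta v_3\,Z^{\beta'}\pa_3V=\eps^{-1}Z^\beta\hat v\;Z^{\beta'}(\varrho\,\eps\pa_3V)$ is bounded by $C[X]_7$. If $|\beta|=8$, we use $|\pa_3V|\le\varrho^{-1}$ and get the bound $\varrho^{-1}[V]_8$.
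\end{itemize}
Apply Proposition \ref{propC} to each $Z^\alpha V$ and add. By \eqref{bY2}, the first term in \eqref{comm} contributes at most $C\int(1+\eps\varpi)[V]_8^2$, whose singular part is absorbed. With \eqref{XV} and Gronwall's lemma we obtain $\|[V]_8\|\le C\eps^N$. Then \eqref{sob} and \eqref{XV} give
\[
[V]_5+[X]_4\le C\eps^{N-5/2}\le\eps/2 .
\]
So \eqref{boot} holds and the solution exists up to time $T$, for every $h\in(0,\eps]$.

\medskip
{\bf D. End of the proof.} The solutions $V_h$ satisfy
\[
|V_h|\le\eps,\qquad|\na_{t,y}V_h|\le1,\qquad|\pa_3V_h|\le\varrho^{-1},\qquad|v_{h,3}|\le\eps\varrho .
\]
Since $\varrho^{-1}$ is integrable in $x_3$, they have a common modulus of continuity. By \eqref{boot} the functions $ZV_h$ are locally uniformly Lipschitz, and \eqref{norm} expresses $\pa_3V_h$ continuously in terms of $V_h$ and $ZV_h$. A subsequence therefore converges in $C^1$ on compact subsets of $[0,T]\times\Omega$. Its limit $V$ is continuous up to $\Gamma$, where $v_\nu=0$. Thus $U_\ap+V$ solves \eqref{EL}, and it belongs to $\mathcal S_M$ for $M$ large.

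The convergence rate follows from $\|\Ul-U^0\|\le C\sqrt\eps$. Finally, if $U,U'\in\mathcal S_M$, then $V=U'-U$ satisfies $v_\nu=0$ on $\Gamma$ and
\[
L_{u'}V=-v\cdot\na(U-U_\ap)=O(\varrho^{-1})|V| .
\]
Proposition \ref{propC} with $h=0$, together with \eqref{bY2} and Gronwall's lemma, gives the stability estimate. \qed

\begin{thebibliography}{99}

\bibitem{BG} M.~Badsi and B.~Grosse. The plasma-wall dynamic: well-posedness. arXiv:2607.11200, 2026.

\bibitem{BS} S.~Benzoni-Gavage and D.~Serre. {\em Multidimensional hyperbolic partial differential equations}. Oxford University Press, 2007.

\bibitem{BFT} F.~Butori, F.~Flandoli, and Y.~Tahraoui. Hasegawa--Mima equation as limit of a magnetized pressureless Euler--Boltzmann system. arXiv:2610.30788, 2026.

\bibitem{Ch} R.~Chodura. Plasma--wall transition in an oblique magnetic field. {\em Phys. Fluids}, 25:1628--1633, 1982.

\bibitem{DDSV} P.~Degond, F.~Deluzet, A.~Sangam, and M.-H.~Vignal. An asymptotic preserving scheme for the Euler equations in a strong magnetic field. arXiv:0809.1527, 2008.

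\bibitem{GPM} A.~Geraldini, F.~I.~Parra, and F.~Militello. Solution to a collisionless shallow-angle magnetic presheath with kinetic ions. arXiv:1805.02975, 2018.

\bibitem{GHR1} D.~G\'erard-Varet, D.~Han-Kwan, and F.~Rousset. Quasineutral limit of the Euler--Poisson system for ions in a domain with boundaries. {\em Indiana Univ. Math. J.}, 62:359--402, 2013.

\bibitem{GHR2} D.~G\'erard-Varet, D.~Han-Kwan, and F.~Rousset. Quasineutral limit of the Euler--Poisson system for ions in a domain with boundaries II. {\em J. \'Ec. polytech. Math.}, 1:343--386, 2014.

\bibitem{Go} J.~Goodman. Nonlinear asymptotic stability of viscous shock profiles for conservation laws. {\em Arch. Rational Mech. Anal.}, 95:325--344, 1986.

\bibitem{HK} D.~Han-Kwan. Quasineutral limit of the Vlasov--Poisson system with massless electrons. arXiv:1004.0932, 2010.

\bibitem{JKS} C.-Y.~Jung, B.~Kwon, and M.~Suzuki. Quasi-neutral limit for the Euler--Poisson system in the presence of plasma sheaths with spherical symmetry. {\em Math. Models Methods Appl. Sci.}, 26, 2016.

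\bibitem{LRHJ} J.~Loizu, P.~Ricci, F.~D.~Halpern, and S.~Jolliet. Boundary conditions for plasma fluid models at the magnetic presheath entrance. {\em Phys. Plasmas}, 19:122307, 2012.

\bibitem{Me} G.~M\'etivier. Stability of multidimensional shocks. In {\em Advances in the theory of shock waves}. Birkh\"auser, 2001.

\bibitem{NOS} S.~Nishibata, M.~Ohnawa, and M.~Suzuki. Asymptotic stability of boundary layers to the Euler--Poisson equations arising in plasma physics. {\em SIAM J. Math. Anal.}, 44:761--790, 2012.

\bibitem{Ri} K.-U.~Riemann. Theory of the collisional presheath in an oblique magnetic field. {\em Phys. Plasmas}, 1:552, 1994.

\bibitem{St} P.~C.~Stangeby. The Bohm--Chodura plasma sheath criterion. {\em Phys. Plasmas}, 2:702, 1995.

\bibitem{Su} M.~Suzuki. Asymptotic stability of stationary solutions to the Euler--Poisson equations arising in plasma physics. {\em Kinet. Relat. Models}, 4:569--588, 2011.

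\bibitem{ST} M.~Suzuki and M.~Takayama. Stability and existence of stationary solutions to the Euler--Poisson equations in a domain with a curved boundary. arXiv:1910.03215, 2019.

\bibitem{STZ} M.~Suzuki, M.~Takayama, and K.~Z.~Zhang. Nonlinear stability and instability of plasma boundary layers. arXiv:2208.07326, 2022.

\end{thebibliography}

\end{document}
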